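# Non-split Artin glueing: extensions are classified by Tate objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faul and Manuell proved that extensions of a frame $H$ by a frame $N$ are classified by finite-meet preserving maps $H\to N$. With Siqueira they proved the analogue for toposes. All these extensions split. We prove a classification that needs no splitting and no adjoints. To each finitely complete category $N$ we attach a category $\mathrm{Tate}(N)$, and we show that left exact functors $H\to\mathrm{Tate}(N)$ classify, bifunctorially, the extensions satisfying three intrinsic conditions. These conditions hold for every extension of distributive semilattices, every extension of pretoposes, and every filter quotient of a pretopos. The earlier classifications are the case where the functor takes values in $N$.

## 1. Introduction

### 1.1 Previous results

Faul and Manuell [7] showed that every extension $N\to G\to H$ of frames and finite-meet preserving maps is an Artin glueing $\{(n,h):n\le\alpha(h)\}$. This gives an isomorphism of bifunctors $\mathrm{Ext}(H,N)\cong\mathrm{Hom}(H,N)$. The strongest developments I know are the following.

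* Faul, Manuell and Siqueira [8] observed that the argument covers Heyting algebras. They proved that adjoint split extensions of elementary toposes are classified by left exact functors $H\to N$. Niefield [15] relates extensions to glueing along a morphism in double categories.
* Weakly Schreier extensions of monoids have been classified; see [6, 14]. An extension of semilattices is weakly Schreier exactly when the quotient map has a right adjoint.
* For *stable* $\infty$-categories, Calmès et al. [5, Appendix A] construct a universal Verdier sequence $\mathcal C\to\mathrm{Latt}(\mathcal C)\to\mathrm{Tate}(\mathcal C)$, for $\mathcal C$ idempotent complete. It plays the role of Busby's corona extension for $C^*$-algebras [4].

None of these classifications covers even the quotient $\mathcal P(\omega)\to\mathcal P(\omega)/\mathrm{fin}$, which has no meet-preserving section.

I take from [5] the idea of classifying extensions by Tate objects, and the form of the splitting criteria in Theorem A(3). Tate objects go back to Beilinson and Kato; see [3, 11]. The stable theorem does not apply to posets or toposes, so both the notion of Tate object and the class of extensions have to be found anew.

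### 1.2 New results

*Lex* means having, or preserving, finite limits. The categories $N,G,H$ are lex and essentially small in a fixed universe, chosen large enough for any toposes under discussion. A functor is *trivial on $N$* if it sends all objects of $N$ to terminal objects.

An **extension** $N\xrightarrow{k}G\xrightarrow{e}H$ is a pair of lex functors forming a 2-kernel and a 2-cokernel, as in [8]. Explicitly:

* $k$ identifies $N$ with the full subcategory of those $x$ for which $ex$ is terminal;
* for every lex $X$, composition with $e$ is an equivalence from $\mathrm{Lex}(H,X)$ to the category of lex functors $G\to X$ trivial on $N$.

An *equivalence of extensions* is an equivalence of middle terms commuting with $k$ and $e$ up to isomorphism.

Let $\mathrm{Pro}(N)=\mathrm{Lex}(N,\mathrm{Set})^{\mathrm{op}}$. The *completion functor* is
$$r\colon G\to\mathrm{Pro}(N),\qquad rx=G(x,-)|_N.$$
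The *fibre* $F(h)$ is the category of pairs $(y,\alpha\colon ey\cong h)$. A *lift* of $u\colon ex\to h$ is an object $(y,\alpha)\in F(h)$ together with $f\colon x\to y$ such that $\alpha\, e(f)=u$. Morphisms of lifts are morphisms of $F(h)$ under $x$. Connected categories are nonempty by convention.

**Definition.** An extension is **tame** if it satisfies:

* **(S)** every morphism inverted by $e$ is a pullback of a morphism of $N$;
* **(C)** the category of lifts of each $u\colon ex\to h$ is connected;
* **(AR)** the completion functor $r$ is lex.

Here (S) is a Schreier-type condition and (AR) is an Artin–Rees condition.

Section 3 defines a finitely complete category $\mathrm{Tate}(N)\supseteq\mathrm{Pro}(N)\supseteq N$. Each Tate object $T$ has a distinguished class of maps $V\to T$ from pro-objects, called *lattices*. For lex $\tau\colon H\to\mathrm{Tate}(N)$, let $\mathrm{Gl}(\tau)$ be the full subcategory of the comma category $\mathrm{Pro}(N)\downarrow\tau$ on the triples
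$$(V,\ h,\ \lambda\colon V\to\tau h)\quad\text{with $\lambda$ a lattice.}$$

**Theorem A.** Let $H$ and $N$ be lex categories.

1. The construction $\tau\mapsto\mathrm{Gl}(\tau)$ is a bijection from isomorphism classes of lex functors $H\to\mathrm{Tate}(N)$ to equivalence classes of tame extensions of $H$ by $N$.
2. Tame extensions are stable under 2-pullback along any lex $H'\to H$ and under 2-pushout along any lex $N\to N'$. For these operations the bijection is natural in both variables.
3. The functor $e$ has a right adjoint if and only if $\tau$ takes values in $\mathrm{Pro}(N)$. The functor $k$ has a left adjoint if and only if $\tau$ takes values in presheaves on $N$ (Example 3.4). Both hold if and only if $\tau$ takes values in $N$, and then $\mathrm{Gl}(\tau)$ is the Artin glueing $N\downarrow\tau$.

The next two theorems have no tameness hypothesis. *Semilattice* means meet-semilattice with top. A semilattice is *distributive* if $a\wedge b\le c$ implies $c=a'\wedge b'$ for some $a'\ge a$ and $b'\ge b$.

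**Theorem B.** Every extension of distributive semilattices is tame. For distributive semilattices $H$ and $N$, the extensions with distributive middle term satisfy
$$\mathrm{Ext}(H,N)\cong\mathrm{Hom}_\wedge(H,Q(N))$$
naturally in both variables. Here $Q(N)$ is an explicit semilattice of ideals of filters of $N$, defined in Section 6.

**Theorem C.** Every filter quotient of a pretopos is a tame extension. For pretoposes $H$ and $N$, the equivalence classes of extensions whose middle term is a pretopos correspond bijectively to isomorphism classes of lex functors $H\to\mathrm{Sh}(N)$. Here $\mathrm{Sh}(N)$ denotes sheaves for the topology of finite jointly epic families.

Theorem B removes from [7] the assumptions of completeness, joins, implication, a bottom element and a splitting. Theorem C removes from [8] exponentials, subobject classifiers and the splitting. Section 8 shows that the classifying object must in general lie outside the original category.

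## 2. Preliminaries

Write $\mathrm{Mod}(C)=\mathrm{Lex}(C,\mathrm{Set})$ and $P=\mathrm{Pro}(N)$. We use three standard facts; for the first two see [1, Chapter 1].

**(P1)** The category $P$ is complete and has an initial object $0$. It contains $N$ as a full subcategory closed under finite limits, and $P(V,n)=V(n)$. Every object is a cofiltered limit of objects of $N$, and $P(-,n)$ turns cofiltered limits into filtered colimits.

**(P2)** Left Kan extension $\mathrm{Lan}_e$ sends $\mathrm{Mod}(G)$ into $\mathrm{Mod}(H)$. Indeed, lex set-valued functors are exactly the filtered colimits of representables.

**(P3)** In a category with pullbacks and equalisers, every connected component is cofiltered, since pullbacks reduce zigzags to spans. A set-valued functor on a cofiltered category that inverts all morphisms is isomorphic to a constant functor, since any two spans between the same objects are dominated by a third.

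**Lemma 2.1.** Let $e\colon G\to H$ be lex with kernel $N$, and let $\Sigma$ be the class of morphisms it inverts. Suppose every lex functor trivial on $N$ inverts $\Sigma$; this holds under (S). Then $N\to G\to H$ is an extension if and only if the induced functor $\bar e\colon G[\Sigma^{-1}]\to H$ is full and essentially surjective. In that case every fibre $F(h)$ is connected.

*Proof.* We use the dual of [10, I.3]. The class $\Sigma$ admits a calculus of right fractions, the localisation $G\to G[\Sigma^{-1}]$ is a lex functor between lex categories, and $\bar e$ is lex and conservative.

Every cospan in the localisation is isomorphic to one coming from $G$. Hence a functor out of the localisation is lex exactly when its restriction to $G$ is. A lex functor inverting $\Sigma$ is trivial on $N$, since each $n\to1$ lies in $\Sigma$. With the hypothesis, this shows that the localisation is the 2-cokernel of $N\to G$.

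A conservative functor preserving equalisers is faithful. So $\bar e$ is an equivalence exactly when it is full and essentially surjective. In that case each isomorphism $ey\cong ey'$ is represented by a span in $\Sigma$, so the fibres are connected. ∎

Call a morphism of $P$ **Fredholm** if it is a pullback of a morphism of $N$. This is the dual of the familiar notion of a finitely presented morphism. Note that a map $V\to n$ with $n\in N$ is Fredholm exactly when $V\in N$.

**Lemma 2.2.**

1. Fredholm maps include the isomorphisms and are closed under pullback, composition and taking diagonals.
2. If $b$ is Fredholm, then $a$ is Fredholm if and only if $ba$ is.
3. If $ba$ and $cb$ are Fredholm, then so is $a$.
4. A levelwise Fredholm map of cospans induces a Fredholm map of pullbacks.

*Proof.* (1) The diagonal of a pullback of $n\to n'$ is a pullback of $n\to n\times_{n'}n$. Only composition needs further argument. Let $V=W\times_{n'}n$ and $X=V\times_{m'}m$. Write $W=\lim w_i$ as a cofiltered limit of objects of $N$ over $n'$. Then $V=\lim v_i$, where $v_i=w_i\times_{n'}n\in N$. The map $V\to m'$ factors through some $v_i$, and so $X=W\times_{w_i}(v_i\times_{m'}m)$.

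(2), (3) For $a\colon X\to Y$ and $b\colon Y\to Z$, factor $a$ as $X\to X\times_ZY\to Y$. The first map is a pullback of the diagonal $\Delta_b$, and the second is a pullback of $ba$. This proves (2). It also proves (3), because for $c\colon Z\to Z'$ the map $\Delta_b$ is the pullback of $\Delta_{cb}$ along the monomorphism $Y\times_ZY\to Y\times_{Z'}Y$.

(4) Factor the induced map as
$$V_1\times_{V_3}V_2\to V_1\times_{W_3}V_2\to W_1\times_{W_3}V_2\to W_1\times_{W_3}W_2.$$
The first map is a pullback of the diagonal of $V_3\to W_3$. The others are pullbacks of $V_1\to W_1$ and $V_2\to W_2$. ∎

## 3. Tate objects

We identify objects of $P$ with representable presheaves on $P$.

**Definition 3.1.** A *Tate diagram* is a functor $D\colon J\to P$ such that:

* $J$ is essentially small, connected, and has pullbacks and equalisers;
* $D$ preserves pullbacks and equalisers and sends all morphisms to Fredholm maps.

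A *Tate object* is a presheaf $T$ on $P$ that is the colimit, in presheaves, of a Tate diagram. These form a full subcategory $\mathrm{Tate}(N)$. A *lattice* of $T$ is a composite $V\to Dj\to T$ whose first map is Fredholm. Lattices form a full subcategory $L(T)$ of $P/T$.

Representables are Tate objects. If $N$ is the category of finite-dimensional vector spaces over a field $K$, the model example is $K((t))=\operatorname{colim}_i t^{-i}K[[t]]$. We do not require $J$ to be filtered, and Theorem C uses this freedom. Since $J$ is connected, $T(0)$ is a singleton.

**Lemma 3.2.** The class of lattices depends only on $T$, and has the following properties.

* **(L1)** If $a\colon V\to V'$ is a map over $T$ and $V'$ is a lattice, then $V$ is a lattice if and only if $a$ is Fredholm.
* **(L2)** Every $W\to T$ with $W\in P$ factors through a lattice. Any two such factorisations receive maps from a third.
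* **(L3)** If $V$ is a lattice and $f,g\colon W\to V$ have the same composite to $T$, then the equaliser $\mathrm{Eq}(f,g)\to W$ is Fredholm.
* **(L4)** The projection $L(T)\to P$ is a Tate diagram with colimit $T$.

*Proof.* Fix $D$ for now. For $W\in P$, the category of pairs $(j,W\to Dj)$ has pullbacks and equalisers. Its components correspond to the elements of $T(W)$, and they are cofiltered by (P3). By Lemma 2.2(2), if one representative $W\to Dj$ of an element is Fredholm, then all are. A second use of Lemma 2.2(2) gives (L1).

For (L2), existence is clear. Given factorisations $W\to V\to Dj$ and $W\to V'\to Dj'$, choose a span $j\leftarrow i\to j'$ under $W$. Then $V\times_{Dj}Di\times_{Dj'}V'$ is the required third lattice.

For (L3), choose a Fredholm map $v\colon V\to Dj$ over $T$. The maps $vf$ and $vg$ lie in one component. So there are $w\colon W\to Di$ and $\alpha,\beta\colon i\to j$ with $D(\alpha)w=vf$ and $D(\beta)w=vg$. Thus $\mathrm{Eq}(vf,vg)\to W$ is a pullback of the Fredholm map $D(\mathrm{Eq}(\alpha,\beta))\to Di$. Also $\mathrm{Eq}(f,g)\to\mathrm{Eq}(vf,vg)$ is a pullback of $\Delta_v$. The composite is therefore Fredholm.

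For (L4), each $Dj$ receives only a set of Fredholm maps up to isomorphism, so $L(T)$ is essentially small. It is closed under pullbacks and equalisers by (L1) and (L3). By (L2) its colimit is $T$, and evaluating at $0$ shows that it is connected.

Finally let $D'$ be another Tate diagram with colimit $T$, and let $V$ be a $D$-lattice. By (L2) there are maps
$$V\xrightarrow{a}V_1\xrightarrow{b}V_2\xrightarrow{c}V_3$$
over $T$, with $V_1,V_3$ being $D'$-lattices and $V_2$ a $D$-lattice. By (L1), $ba$ and $cb$ are Fredholm. Hence $a$ is Fredholm by Lemma 2.2(3), and $V$ is a $D'$-lattice. ∎

**Lemma 3.3.** The category $\mathrm{Tate}(N)$ is closed under finite limits of presheaves. If $A_1\to A_3\leftarrow A_2$ is a cospan of lattices lying over a cospan $T_1\to T_3\leftarrow T_2$ of Tate objects, then $A_1\times_{A_3}A_2$ is a lattice of $T=T_1\times_{T_3}T_2$.

*Proof.* The terminal presheaf is representable, so it suffices to treat pullbacks. Let $J$ be the category of all such cospans $A$, and put $DA=A_1\times_{A_3}A_2$. By (L4), $J$ has componentwise pullbacks and equalisers, and $D$ preserves them. By Lemma 2.2(4), $D$ sends morphisms to Fredholm maps.

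It remains to show that $\operatorname{colim}D\to T$ is bijective at each $W\in P$. Taking $W=0$ then also shows that $J$ is connected.

*Surjectivity.* Let $W\to T$ be given. For $i=1,2$, factor $W\to T_i$ through a lattice $V_i$, and factor $V_i\to T_3$ through a lattice $V_i'$ of $T_3$. By (L2), some lattice $A_3$ of $T_3$ under $W$ maps to both $V_1'$ and $V_2'$. Put $A_i=V_i\times_{V_i'}A_3$, which is a lattice of $T_i$ by (L1). Then $W\to T$ factors through $DA$.

*Injectivity.* Suppose $W\to T$ factors through both $DA$ and $DB$. For $i=1,2,3$, choose a lattice $C_i$ of $T_i$ under $W$ mapping to $A_i$ and $B_i$. For $i=1,2$, the object $C_i\times_{A_3}C_3$ is a lattice of $T_i$. It has two maps to $B_3$, one through $C_i$ and one through $C_3$, and they have the same composite to $T_3$. Their equaliser $E_i$ is a lattice of $T_i$ by (L3) and (L1). The cospan $E_1\to C_3\leftarrow E_2$ lies under $W$ and maps to both $A$ and $B$. ∎

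**Example 3.4.** Presheaves on $N$ embed fully in presheaves on $P$ by left Kan extension:
$$\tilde S(W)=\operatorname*{colim}_{W\to n}S(n).$$
This embedding preserves colimits and representables. It also preserves finite limits, because the displayed colimit is filtered.

If the category of elements $N/S$ is connected, then $N/S\to P$ is a Tate diagram with colimit $\tilde S$. Its lattices are all the maps $n\to S$ with $n\in N$. Conversely, by (L4), a Tate object whose lattices all lie in $N$ is of this form. For $\tau$ with such values, $\mathrm{Gl}(\tau)=N\downarrow\tau$.

## 4. The classification

**Proposition 4.1.** For lex $\tau\colon H\to\mathrm{Tate}(N)$, the functors $kn=(n,1,!)$ and $e(V,h,\lambda)=h$ form a tame extension $N\to\mathrm{Gl}(\tau)\to H$. Its completion functor is $r(V,h,\lambda)=V$.

*Proof.* By Lemma 3.3, $\mathrm{Gl}(\tau)$ has componentwise finite limits. The lattices of the terminal Tate object are the objects of $N$, so $k$ is the kernel of $e$. Morphisms $(V,h,\lambda)\to kn$ are just maps $V\to n$. This identifies $r$ and proves (AR).

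The fibre $F(h)$ is equivalent to $L(\tau h)$. Given $x=(V,h',\lambda)$, the lifts of $u\colon h'\to h$ correspond to the factorisations of $\tau(u)\lambda$ through lattices. So (L2) gives (C).

Let $(a,u)\colon(V,h,\lambda)\to(V',h',\lambda')$ have $u$ invertible. By (L1), $a$ is the pullback of some $n\to n'$ along a map $V'\to n'$. Then $(a,u)$ is the corresponding pullback of $kn\to kn'$. This proves (S).

The fibres are nonempty, so $\bar e$ is essentially surjective. Any $u\colon ex\to ey$ has a lift $x\to y'$, and $y'$ is joined to $y$ by a zigzag in the connected category $F(ey)$. Thus $\bar e$ is full, and Lemma 2.1 applies. ∎

Now fix an arbitrary tame extension. Condition (C) says exactly that $F(h)\to e\downarrow h$ is final. Hence for every $p\colon G\to\mathrm{Set}$,
$$(\mathrm{Lan}_e\,p)(h)=\operatorname*{colim}_{y\in F(h)}p(y).\tag{1}$$
Define the **classifying functor** by $\tau(h)(W)=\big(\mathrm{Lan}_e\,P(W,r-)\big)(h)$. By (1),
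$$\tau h=\operatorname*{colim}_{y\in F(h)}ry.\tag{2}$$

By (AR) and (P2), $\tau$ is lex. The category $F(h)$ is connected by Lemma 2.1, and has pullbacks and equalisers computed in $G$. The functor $r$ is lex and restricts to the inclusion on $N$, so by (S) it sends morphisms of $F(h)$ to Fredholm maps.

Thus (2) is the colimit of a Tate diagram. The canonical maps $\lambda_y\colon ry\to\tau(ey)$ are lattices and are natural in $y$. For the extension $\mathrm{Gl}(\tau)$, this construction returns $\tau$ by (L4).

Let $p\in\mathrm{Mod}(G)$ and $A=p|_N\in P$. An element of $p(y)$ is a transformation $G(y,-)\to p$, which restricts to a map $A\to ry$ in $P$. This defines $\eta\colon p\to P(A,r-)$.

**Lemma 4.2 (fracture square).** For every $y\in G$, the following square is a pullback:
$$\begin{array}{ccc}p(y)&\longrightarrow&(\mathrm{Lan}_e\,p)(ey)\\ \downarrow&&\downarrow\\ P(A,ry)&\longrightarrow&\tau(ey)(A).\end{array}$$
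The vertical maps are $\eta$ and $\mathrm{Lan}_e\,\eta$.

*Proof.* Put $q=P(A,r-)$ and $h=ey$. Both $p$ and $q$ are lex, and $\eta$ is invertible on $N$. By (S), the naturality square of $\eta$ at any morphism of $F(h)$ is therefore a pullback. So the functor $(z,a)\mapsto\eta_z^{-1}(a)$, defined on the category of elements of $q|_{F(h)}$, inverts all morphisms.

That category of elements has pullbacks and equalisers. By (P3), the functor is isomorphic to a constant one on each component. Hence $\eta_y^{-1}(a)$ maps bijectively to its colimit over the component of $(y,a)$. By (1), this colimit is the fibre of the right vertical map over the image of $a$. ∎

**Proposition 4.3.** The functor $\Phi\colon G\to\mathrm{Gl}(\tau)$, $x\mapsto(rx,ex,\lambda_x)$, is an equivalence of extensions.

*Proof.* It commutes with $k$ and $e$ up to isomorphism. Apply Lemma 4.2 to $p=G(x,-)$, for which $A=rx$ and $\mathrm{Lan}_e\,p=H(ex,-)$. This gives
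$$G(x,y)\cong\{(a\colon rx\to ry,\ u\colon ex\to ey):\lambda_ya=\tau(u)\lambda_x\}.$$
So $\Phi$ is fully faithful.

By (2), any lattice of $\tau h$ has the form $ry\times_{n'}n$, with $y\in F(h)$ and $n\to n'$ in $N$. The map $ry\to n'$ comes from a map $y\to n'$ in $G$. Then $\Phi(y\times_{n'}n)$ is isomorphic to the given object. So $\Phi$ is essentially surjective. ∎

The classification also describes morphisms. A *strict morphism* of extensions is a lex functor $M\colon G\to G'$, with isomorphisms $Mk\cong k'$ and $e'M\cong e$, such that all the maps $G(x,kn)\to G'(Mx,k'n)$ are bijective. Equivalences of extensions are strict.

**Proposition 4.4.** Up to compatible isomorphism, strict morphisms $\mathrm{Gl}(\tau)\to\mathrm{Gl}(\tau')$ correspond bijectively to natural transformations $\theta\colon\tau\to\tau'$ whose components carry lattices to lattices. Equivalences correspond to isomorphisms.

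*Proof.* Such a $\theta$ gives the strict morphism $(V,h,\lambda)\mapsto(V,h,\theta_h\lambda)$.

Conversely, a strict $M$ comes with natural isomorphisms $r'M\cong r$ and $e'M\cong e$. Transporting along them, we may assume that $M(V,h,\lambda)=(V,h,\lambda')$, that $M(a,u)=(a,u)$, and that the structural isomorphisms are identities. For fixed $h$, the maps $\lambda'$ form a cocone on $L(\tau h)$. By (L4) there is a unique $\theta_h$ with $\lambda'=\theta_h\lambda$ for all $\lambda$.

To check naturality, let $u\colon h\to h'$ and let $\lambda$ be a lattice of $\tau h$. Write $\tau(u)\lambda=\mu a$ with $\mu$ a lattice. Applying $M$ to $(a,u)$ gives
$$\tau'(u)\theta_h\lambda=\theta_{h'}\mu a=\theta_{h'}\tau(u)\lambda.$$
So $\theta$ is natural by (L4).

A compatible isomorphism between two functors of this form has identity $H$-components. Its $P$-components are identities too, by naturality along all maps $x\to kn$. Hence $\theta$ is unique.

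An isomorphism $\theta$ clearly gives an equivalence. An equivalence $M$ restricts to equivalences of fibres, so each $\theta_h$ is invertible by (2). ∎

Propositions 4.1, 4.3 and 4.4 prove Theorem A(1).

## 5. Functoriality and adjoints

**Lemma 5.1.** For a tame extension with classifying functor $\tau$, the category $\mathrm{Mod}(G)$ is equivalent to the category of triples
$$A\in\mathrm{Mod}(N),\qquad B\in\mathrm{Mod}(H),\qquad\beta\colon B\to\tau(-)(A).$$

*Proof.* Send $p$ to $(p|_N,\mathrm{Lan}_e\,p,\mathrm{Lan}_e\,\eta)$. Send a triple to the lex functor
$$p(y)=P(A,ry)\times_{\tau(ey)(A)}B(ey).\tag{3}$$
One composite is isomorphic to the identity by Lemma 4.2.

For the other, (3) gives $p|_N\cong A$. The transformation $\eta$ is the first projection, since the two agree on $N$ and a map into $ry$ is determined by its composites to objects of $N$. Colimits of sets are stable under pullback, so taking the colimit of (3) over $F(h)$ gives $B(h)$ with the map $\beta_h$. ∎

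**Proof of Theorem A(2).** For lex $g\colon H'\to H$, the category $\mathrm{Gl}(\tau g)$ is by construction the 2-pullback of $\mathrm{Gl}(\tau)\to H$ along $g$.

Let $f\colon N\to N'$ be lex and put $P'=\mathrm{Pro}(N')$. Restriction $P'\to P$, $A'\mapsto A'f$, has a right adjoint $\hat f$, given by $\mathrm{Lan}_f$. The functor $\hat f$ preserves limits and extends $f$, so it preserves Tate diagrams.

Define $(f_\sharp T)(A')=T(A'f)$. This operation preserves limits and colimits of presheaves, and sends $V\in P$ to $\hat fV$. It therefore gives a lex functor $f_\sharp\colon\mathrm{Tate}(N)\to\mathrm{Tate}(N')$ that preserves lattices and is functorial in $f$.

We obtain a lex functor $M$ from $G=\mathrm{Gl}(\tau)$ to $G'=\mathrm{Gl}(f_\sharp\tau)$ extending $f$. We claim that $G'$ is the 2-pushout. That is, for each lex $X$, the functor
$$\mathrm{Lex}(G',X)\to\mathrm{Lex}(G,X)\times_{\mathrm{Lex}(N,X)}\mathrm{Lex}(N',X)\tag{4}$$
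into the 2-pullback is an equivalence.

First take $X=\mathrm{Set}$. By Lemma 5.1, an object of $\mathrm{Mod}(G')$ is a triple $(A',B,\beta\colon B\to\tau(-)(A'f))$. By (3) and the adjunction, its restriction along $M$ is $(A'f,B,\beta)$. Its restriction to $N'$ is $A'$. So (4) is an equivalence for $\mathrm{Set}$, and hence, working pointwise, for every presheaf category.

For general $X$, embed $X$ in its presheaf category. Every lattice of $f_\sharp\tau h$ is Fredholm over $\hat fV$ for some lattice $V$ of $\tau h$. So every object of $G'$ is a pullback $My\times_{n'}n$ with $n,n'\in N'$. A lex functor on $G'$ thus takes representable values as soon as its restrictions to $G$ and $N'$ do. This proves (4). ∎

**Proof of Theorem A(3).** If $e$ has a right adjoint $e_*$, then $e\downarrow h$ has a terminal object, and so $\tau h\cong re_*h\in P$. If $\tau$ takes values in $P$, then $h\mapsto(\tau h,h,\mathrm{id})$ is right adjoint to $e$.

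The functor $k$ has a left adjoint $k^*$ exactly when every $rx$ lies in $N$. This says that all lattices of all $\tau h$ lie in $N$, and Example 3.4 applies.

If both adjoints exist, then $\tau\cong k^*e_*$ takes values in $N$. The converse follows from the two criteria. ∎

Pointwise products of classifying functors make the classes of tame extensions a commutative monoid, naturally in $H$ and $N$. This extends the Baer sum of [7].

## 6. Distributive semilattices

For a filter $N$ of a semilattice $G$, the quotient $e\colon G\to G/N$ is defined by
$$ex\le ey\iff x\wedge n\le y\ \text{ for some }n\in N.$$
A lex functor trivial on $N$ inverts each $x\wedge n\le x$, and hence each inequality inverted by $e$. By Lemma 2.1, $N\to G\to G/N$ is an extension. Kernels of lex functors on $G$ are filters, so up to equivalence these are all the extensions with middle term $G$. Our notion thus agrees with the usual one. It includes every surjective homomorphism of Heyting algebras.

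For a semilattice $N$, the category $P$ is equivalent to the lattice of filters of $N$ under reverse inclusion. An inequality $V\le W$ is Fredholm exactly when $V=W\wedge n$ for some $n\in N$.

**Definition.** Let $Q(N)$ be the set of down-sets of $P$ generated by a directed subset $\{V_i\}$ in which every inequality $V_i\le V_j$ is Fredholm. Order it by inclusion.

For such a subset, $J=\{V_i\wedge n:n\in N\}$ is closed under binary meets and all its inequalities are Fredholm. Indeed, any two of its members can be written $V_l\wedge a$ and $V_l\wedge b$ with the same $l$. So $J\to P$ is a Tate diagram. Its colimit is the given down-set, viewed as a subterminal presheaf, and its lattices are the members of $J$.

Together with (L1) and (L2), this identifies $Q(N)$ with the Tate objects that are directed down-sets of $P$. Directed down-sets of a lattice are closed under finite intersections. By Lemma 3.3, $Q(N)$ is therefore a semilattice. Each $f_\sharp$ maps $Q(N)$ into $Q(N')$, since $\hat f$ preserves directed subsets.

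**Proof of Theorem B.** Let $G$ be distributive and let $N$ be a filter of $G$. Applying distributivity to $x\wedge n_0\le y$ gives
$$ex\le ey\ \Longrightarrow\ y=y'\wedge n\quad\text{for some }y'\ge x,\ n\in N.\tag{5}$$

* The element $y'$ is a lift of $ex\le ey$, and lifts are closed under binary meets. This gives (C).
* If $y\le x$ and $ex=ey$, then (5) gives $y=x\wedge y'\wedge n=x\wedge n$. This gives (S).
* Here $rx$ is the filter $\{n\in N:n\ge x\}$. If $x\wedge y\le n\in N$, then $n=x'\wedge y'$ with $x'\ge x$ and $y'\ge y$, and both $x',y'$ lie in $N$. So $r(x\wedge y)=rx\wedge ry$. Also $r1=1$. This gives (AR).

By (5) each fibre is directed. So by (2) the classifying map takes values in $Q(N)$.

Conversely, let $H$ and $N$ be distributive and let $\tau\colon H\to Q(N)$ preserve finite meets. Then
$$\mathrm{Gl}(\tau)=\{(V,h)\in P\times H: V\text{ is a lattice of }\tau h\}.$$
We show that this semilattice is distributive. Suppose $(V_1,h_1)\wedge(V_2,h_2)\le(V,h)$. Write $h=h_1'\wedge h_2'$ with $h_i'\ge h_i$. Both $V_i$ and $V$ lie in the directed set $\tau h_i'$, so some lattice $W_i$ of $\tau h_i'$ lies above both.

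By Lemma 3.3, $W_1\wedge W_2$ is a lattice of $\tau h$. By (L1), $V=W_1\wedge W_2\wedge n$ for some $n\in N$. Since $V_1\wedge V_2\le n$, there are $a_i\in N$ with $V_i\le a_i$ and $a_1\wedge a_2\le n$. Write $n=n_1\wedge n_2$ with $n_i\ge a_i$. Then $(W_i\wedge n_i,h_i')\ge(V_i,h_i)$, and these two elements have meet $(V,h)$.

Theorem A now gives the bijection and its naturality. ∎

An extension of frames has the form ${\uparrow}u\to G\to{\downarrow}u$, and both adjoints exist. By Theorem A(3) its invariant is $k^*e_*\colon H\to N$. This recovers the classification in [7].

## 7. Pretoposes and abelian categories

We use two classical results.

**(T1)** [12, 13] A pretopos $G$ embeds fully in the topos $\mathcal E=\mathrm{Sh}(G)$. The embedding preserves finite limits, finite coproducts and quotients of equivalence relations.

It follows that $G$ is closed in $\mathcal E$ under images, finite unions and pushouts along monomorphisms. For the last, the pushout of $b\hookleftarrow a\to c$ is the quotient of $b\sqcup c$ by an equivalence relation. This relation is the union of the diagonal, the relation $a\hookrightarrow b\times c$, its transpose, and $a\times_ca\hookrightarrow b\times b$.

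**(T2)** [2, IV.9; 12, A4.5; 16] Let $U$ be subterminal in a topos $\mathcal E$. Then $\mathcal E_U^c=\{x:x\times U\cong U\}$ is a topos, with lex reflector $c_Ux=x\sqcup_{x\times U}U$. The functors $c_U$ and $-\times U$ induce an equivalence $\mathcal E\simeq\mathcal E_U^c\downarrow\varphi$ for a lex functor $\varphi\colon\mathcal E/U\to\mathcal E_U^c$.

In particular these two functors are jointly conservative. So a map $x\to y$ that is invertible over $U$ is the pullback of $c_Ux\to c_Uy$.

**Proof of Theorem C.** *Filter quotients.* Let $\mathcal F$ be a filter of subterminal objects of a pretopos $G$. The filter quotient $H$ is the filtered colimit of the categories $G/U$, for $U\in\mathcal F$. We may take its objects to be those of $G$, with
$$H(x,y)=\operatorname*{colim}_{U\in\mathcal F}G(x\times U,y).$$
The lex functor $e\colon G\to H$ inverts exactly the maps that are invertible over some $U\in\mathcal F$. Its kernel is $N=\bigcup_U(G\cap\mathcal E_U^c)$.

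By (T1), each $c_U$ maps $G$ into $N$. So (T2) gives (S). Every morphism of $H$ is a fraction $x\leftarrow x\times U\to y$, so we have an extension by Lemma 2.1. The universal property of the reflectors gives $rx=\lim_Uc_Ux$ in $P$. A limit of lex functors is lex, so (AR) holds.

For (C), represent $u\colon ex\to ez$ by a map $x\times U_0\to z$. For $U\le U_0$ in $\mathcal F$, put
$$y_U=x\sqcup_{x\times U}(z\times U)\in G.$$
The maps $z\leftarrow z\times U\to y_U$ are invertible over $U$, and they make $x\to y_U$ a lift of $u$. There are morphisms of lifts $y_U\to y_{U_0}$.

Let $(f\colon x\to y,\alpha)$ be any lift. For small enough $U$, the map $\alpha^{-1}$ is represented by some $z\times U\to y$ that agrees with $f$ on $x\times U$. This gives a morphism of lifts $y_U\to y$, which proves (C).

*From extensions to sheaves.* Let $N\to G\to H$ be an extension of pretoposes. Put $U=k(0_N)$, which is subterminal. A lex functor trivial on $N$ sends $U$ to a terminal object. The converse holds too, because $kn\times U\cong k(n\times0_N)\cong U$. The same two statements hold with $G\cap\mathcal E_U^c$ in place of $N$.

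These two subcategories therefore have the same 2-cokernel, which is $G/U$ by the first part. Hence $H\simeq G/U$ and $N=G\cap\mathcal E_U^c$, and the extension is tame with $r=c_U$.

For $n\in N$ and $a\colon n\to\varphi h$, let $y_a\in\mathcal E$ be the object corresponding to $(n,h,a)$ under (T2). Put
$$S_h(n)=\{a\colon n\to\varphi h\ :\ y_a\in G\}.$$
This is a presheaf on $N$, since $y_{ab}=y_a\times_nm$ for $b\colon m\to n$. Its category of elements is equivalent to $F(h)$ over $N$. So $\tau h\cong\tilde S_h$ by (2). We must show that $S_h$ is a sheaf.

By (T1), $N$ is closed in $\mathcal E_U^c$ under finite limits, finite coproducts and quotients of equivalence relations. (There the initial object is $U$, and binary coproducts are pushouts over $U$.) Covers in $N$ are thus jointly epic in $\mathcal E_U^c$. Hence $\mathcal E_U^c(-,\varphi h)|_N$ is a sheaf containing $S_h$.

It remains to show that $a\colon n\to\varphi h$ lies in $S_h$ whenever its restrictions $a_i$ to a finite cover $(n_i\to n)$ do. We may assume that the cover is nonempty, by adjoining $U\to n$, whose glued object is $h\in G$.

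The maps $y_{a_i}\to y_a$ are then jointly epic, as one checks after applying $c_U$ and $-\times U$. Each $y_{a_i}\times_{y_a}y_{a_j}$ is glued from $n_i\times_nn_j$, so it lies in $G$. Thus $y_a$ is the quotient of $\coprod_i y_{a_i}$ by an equivalence relation in $G$. By (T1), $y_a\in G$.

*From sheaves to extensions.* Let $\tau\colon H\to\mathrm{Sh}(N)$ be lex. Each $\tau h(0_N)$ is a singleton, so $N/\tau h$ has an initial object. By Example 3.4, $\tau$ is a lex functor into $\mathrm{Tate}(N)$, and $\mathrm{Gl}(\tau)=N\downarrow\tau$.

The projection $N\downarrow\tau\to N\times H$ is conservative and creates finite limits. By (T1) for $N$, it also creates finite coproducts and quotients of equivalence relations. The pretopos axioms assert that certain canonical maps built from these operations are invertible. They therefore pass from $N\times H$ to $N\downarrow\tau$. Theorem A(1) completes the proof. ∎

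Suppose $H$ and $N$ are toposes. If $G$ is a topos, then $G\to G/U$ has a right adjoint, so $\tau$ takes values in $N$. Conversely, the glueing along a lex functor $H\to N$ is a topos [16]. Thus the extensions classified in [8] are exactly those in Theorem C whose sheaves $\tau h$ are all representable.

The next result explains the name (AR).

**Proposition 7.1.** Let $N$ be a Serre subcategory of an abelian category $G$. Then $N\to G\to G/N$ is a tame extension if and only if the following Artin–Rees property holds: for every subobject $n\subseteq x$ with $n\in N$, there is $K\subseteq x$ with $x/K\in N$ and $K\cap n=0$.

*Proof.* If (S) holds, then $x\to x/n$ is a pullback of some $m\to m'$ in $N$. Take $K=\ker(x\to m)$.

Conversely, assume the property. If $f\colon x\to y$ is inverted by $e$, choose $K$ for $\ker f\subseteq x$. Then $f$ is the pullback of $x/K\to y/f(K)$, which gives (S).

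The quotient $G/N$ is $G[\Sigma^{-1}]$, and $\Sigma$ also admits a calculus of left fractions [9, 10]. So Lemma 2.1 applies. Left fractions show that lifts exist and that any two map to a third, which gives (C).

Finally, $r$ is additive and $rx=\lim x/K$, the limit over all $K$ with $x/K\in N$. For $x'\subseteq x$ there are exact sequences
$$0\to x'/(K\cap x')\to x/K\to x/(K+x')\to0.$$
Every $K'\subseteq x'$ with $x'/K'\in N$ occurs as some $K\cap x'$: apply the property to $x'/K'\subseteq x/K'$. Cofiltered limits are exact in the abelian category $\mathrm{Pro}(N)$, so $r$ is exact. ∎

## 8. Examples and limits of the classification

**8.1 Extensions with no section.** The quotient $e\colon\mathcal P(\omega)\to\mathcal P(\omega)/\mathrm{fin}$ is covered by Theorem B. Suppose $s$ were a meet-preserving section, and take an uncountable almost disjoint family $(a_i)$ of infinite sets. The sets $s(ea_i)\setminus s(e\varnothing)$ would be nonempty and pairwise disjoint subsets of $\omega$, which is impossible.

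Likewise, the filter quotient of $\mathrm{Set}^\omega$ by the cofinite filter is covered by Theorem C. Restricting to subterminal objects shows that it has no lex section.

**8.2 New extensions between toposes.** We have $\mathrm{Sh}(\mathrm{FinSet})\simeq\mathrm{Set}$, and $\mathrm{Lex}(\mathrm{FinSet},\mathrm{Set})$ is the category of Boolean algebras. By Theorem C, pretopos extensions of $\mathrm{FinSet}$ by $\mathrm{FinSet}$ are classified by Boolean algebras. The topos extensions of [8] correspond to the finite ones.

**8.3 Some hypothesis is needed.** Let $M_\kappa$ be the lattice consisting of a bottom, a top and $\kappa\ge2$ atoms, and let $u$ be an atom. Then ${\uparrow}u\to M_\kappa\to{\downarrow}u$ is an extension of the two-element semilattice by itself. So without a hypothesis such as tameness or distributivity, these extensions already form a proper class.

**8.4 The classifying object must lie outside the category.** In [7], the functor $\mathrm{Ext}(-,N)$ is represented by a frame. The corresponding strengthening of Theorem B is false.

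**Proposition.** If $N$ is the countable atomless Boolean algebra, then $\mathrm{Ext}(-,N)$ is not representable in the category of distributive semilattices.

*Proof.* A representing object $R$ would give a homomorphism $R\to Q(N)$ inducing bijections on maps out of all distributive semilattices. Testing on the two-element semilattice shows that $R\cong Q(N)$. So it suffices to show that $Q(N)$ is not distributive.

Let $C$ be the Cantor space and $X=C\times(\omega+1)$. Realise $N$ as the clopen subsets of $X$ under reverse inclusion. Then $P$ consists of the open subsets under reverse inclusion, and meets in $P$ are unions.

Partition $C=Z_1\sqcup Z_2$ so that $Z_1$ is not $F_\sigma$. Let $T_i$ be the down-set of $P$ generated by the sets
$$O_E=(C\setminus E)\times(\omega+1),\qquad E\subseteq Z_i\text{ finite}.$$
For $E\subseteq E'$, the set $O_E$ is the union of $O_{E'}$ and a clopen set. Hence $T_i\in Q(N)$. Let $T\in Q(N)$ consist of all open sets containing $V=C\times\omega$. Then $T_1\cap T_2=\{X\}\subseteq T$.

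Suppose $T=T_1'\cap T_2'$ with $T_i\subseteq T_i'\in Q(N)$. Since $V\in T_i'$, there is a lattice $V_i\subseteq V$ of $T_i'$. The union $V_1\cup V_2$ lies in $T$, so it equals $V$.

Let $z\in Z_i$. By directedness, $T_i'$ has a lattice $W\subseteq V_i\cap O_{\{z\}}$. By (L1), $V_i=W\cup K$ with $K$ clopen. The part of $V_i$ over $z$ is therefore a compact subset of $\{z\}\times\omega$, so it is finite.

It follows that the part of $V_1$ over $z$ is finite for $z\in Z_1$ and cofinite for $z\in Z_2$. Thus
$$Z_1=\bigcup_{m<\omega}\ \bigcap_{m\le j<\omega}\{z:(z,j)\notin V_1\}$$
is $F_\sigma$, a contradiction. ∎
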